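\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Counting matroid complexes with prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Samper showed that only finitely many loopless matroids of rank $d$ have an independence complex with $h_d=k$. How many are there? We prove that the logarithm of this number is asymptotic to $\pi\sqrt{2d/3}+\frac12k\log k$ whenever $d\to\infty$ and $k=o(d^2)$. We also find an asymptotic formula for the number itself when $k$ is fixed, and for its logarithm when $d$ is fixed. The main step is to show that, up to Boolean factors, there are $k^{(1/2+o(1))k}$ geometric lattices with M\"obius number $\pm k$.
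\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to count the matroids whose independence complex has a given homotopy type. If $M$ has rank $d$, then its independence complex $\II(M)$ is shellable, and so has the homotopy type of a wedge of $h_d(\II(M))$ spheres of dimension $d-1$ \cite{Bj}. Let $\Psi_{d,k}$ be the set of isomorphism classes of loopless matroids of rank $d$ for which the number of spheres is $k\ge1$.

The main theorem of Castillo and Samper \cite[Theorem 1.1]{CS} says that $\Psi_{d,k}$ is finite. Their quantitative version \cite[Theorem 1.2]{CS} is
\begin{equation}\label{eq:CS}
p(d)\le|\Psi_{d,k}|\le 2^d\,k\,T_{d,k},
\end{equation}
where $p$ is the partition function and $T_{d,k}$ counts the matroids of rank at most $d$ having at most $k$ bases. They leave $T_{d,k}$ unestimated. For $k=1$ the lower bound is an equality, by work of Chari \cite{Ch}. We know of no later improvement of \eqref{eq:CS}.

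Much more is known when the number of elements is prescribed instead of the topology. Pendavingh and van der Pol \cite{PP} found the asymptotics of the logarithm of the number of matroids of fixed rank on $n$ elements, using Keevash's enumeration of designs \cite{Ke} for the lower bound. Their estimate was refined in \cite{HPP,KSS}. These results do not determine the growth of $|\Psi_{d,k}|$, since a matroid in $\Psi_{d,k}$ may have anywhere from about $(d!\,k)^{1/d}$ to $2d+k-1$ elements.

Our results are as follows. All logarithms are natural.

\subsection{Independence complexes of large rank}

The main theorem replaces finiteness by an explicit bound, whose logarithm is asymptotically sharp over a wide range.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d,k\ge1$,
\[
|\Psi_{d,k}|\le C^k\,k^{k/2}\Bigl(1+\frac{\sqrt d}{k}\Bigr)^{k+2}p(d).
\]
Moreover, if $d\to\infty$ and $k=o(d^2)$, then
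\[
\log|\Psi_{d,k}|\sim\pi\sqrt{2d/3}+\tfrac12\,k\log k .
\]
\end{theorem}

The expectation expressed in \cite{CS} was that the truth lies near the upper bound in \eqref{eq:CS}. Theorem \ref{thm:main} shows that $|\Psi_{d,k}|=2^{o(d)}$ whenever $k=o(d/\log d)$. When $k$ is fixed, we can estimate the number itself.

\begin{theorem}\label{thm:fixedk}
Fix $k\ge2$. The series $\sum_d|\Psi_{d,k}|x^d$ is a rational function times $\prod_{i\ge1}(1-x^i)^{-1}$, and
\[
|\Psi_{d,k}|\sim c_k\Bigl(\frac{\sqrt{6d}}{\pi}\Bigr)^{n_k}p(d)\qquad(d\to\infty).
\]
Here $n_k=k+1$ and $c_k=2/(k+1)!$, with the following exceptions:
\[
n_4=6,\qquad c_2=\frac16,\qquad c_4=\frac1{72},\qquad c_6=\frac2{7!}+\frac1{72},\qquad c_8=\frac2{9!}+\frac1{1296}.
\]
\end{theorem}

\subsection{Independence complexes of fixed rank}

The set $\Psi_{1,k}$ has one element. In every other rank the growth is as follows.

\begin{theorem}\label{thm:fixedd}
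As $k\to\infty$ we have $\log|\Psi_{2,k}|\sim\pi\sqrt{2/3}\,(2k)^{1/4}$ and, for each fixed $d\ge3$,
\[
\log|\Psi_{d,k}|\sim\frac{k^{1-1/d}\log k}{d\,(d!)^{1/d}}.
\]
\end{theorem}

The upper bound follows the idea of \cite{PP}, which describes a matroid on $n$ elements by at most $\binom nd/(n-d+1)$ of its circuits. What we add is a version in which $\binom nd$ is replaced by the actual number of bases.

Theorems \ref{thm:main} and \ref{thm:fixedd} do not give the asymptotics of $\log|\Psi_{d,k}|$ when $d\to\infty$ with $d=O(\sqrt k)$. They do give a coarser estimate with no restriction on the relative size of the parameters.

\begin{corollary}\label{cor:all}
If $d\ge3$ and $d+k\to\infty$, then $\log\log|\Psi_{d,k}|\sim\max\{\frac12\log d,\ (1-\frac1d)\log k\}$.
\end{corollary}

\subsection{Geometric lattices}

Let $\gamma(k)$ be the number of isomorphism classes of geometric lattices, of any rank, that have no nontrivial Boolean factor and have M\"obius number $\pm k$. By duality, $\gamma(k)$ also counts the loopless cosimple matroids whose independence complex is a wedge of $k$ spheres up to homotopy. The finiteness of $\gamma(k)$ is an exercise of Stanley \cite[Chapter 3, Exercise 100(d)]{St}, solved in \cite{CS} by bounding the number of atoms. Counting all matroids on that many elements gives only a doubly exponential estimate, even with the optimal bound on the atoms.

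\begin{theorem}\label{thm:lattices}
There is an absolute constant $C$ such that $\gamma(k)\le C^kk^{k/2}$ for all $k\ge1$. Moreover, $\gamma(k)=k^{(1/2+o(1))k}$ as $k\to\infty$.
\end{theorem}

This theorem carries most of the difficulty of Theorem \ref{thm:main}. Rank three is treated directly and already accounts for the exponent $1/2$. In higher rank we find an element whose deletion and contraction can be glued back together with very little extra information.

The plan of the paper is the following. Section 2 collects notation and the results we quote. Section 3 treats geometric lattices. Sections 4 and 5 treat independence complexes of large and of fixed rank, and Section 6 lists some open questions.

\section{Definitions and notation}

\subsection{Matroids}

We follow \cite{Ox}. We write $r$, $r^*$, $\cl$ and $\si$ for rank, corank, closure and simplification, and $[n]=\{1,\dots,n\}$. In a simple matroid, \emph{lines} and \emph{planes} are flats of rank two and three. A line is \emph{long} if it has at least three points. For $M$ of rank $d$ with $f_{i-1}$ independent sets of size $i$, we abbreviate
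\[
h_d(M)=h_d(\II(M))=\sum_{i=0}^d(-1)^{d-i}f_{i-1}.
\]
We use two bounds from \cite[Section 3]{CS}, which go back to Swartz \cite{Sw}: a matroid in $\Psi_{d,k}$ has at most $2d+k-1$ elements and at most $2^dk$ bases.

Let $\mathcal H$ be a family of proper subsets of $[n]$, each of size at least $d\ge2$, any two of which share at most $d-2$ elements. Then $\mathcal H$ is the family of dependent hyperplanes of a paving matroid $M$ of rank $d$ \cite[Section 2.1]{Ox}. Comparison with the uniform matroid gives
\begin{equation}\label{eq:paving}
h_d(M)=\binom{n-1}d-\sum_{H\in\mathcal H}\binom{|H|}d .
\end{equation}

\subsection{The M\"obius number}

Put $\mu(N)=T_N(1,0)$, where $T_N$ is the Tutte polynomial. The following facts are standard; see \cite{Bj}, and \cite{Br71} and \cite[Section 7.1]{Ox} for the last one.

\begin{enumerate}
\item[(M1)] If $N$ has a loop, then $\mu(N)=0$. Otherwise $\mu(N)=\mu(\si N)\ge1$ is the absolute value of the M\"obius number of the lattice of flats. If $M$ has rank $d$, then $h_d(M)=\mu(M^*)$.
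\item[(M2)] The invariant $\mu$ is multiplicative over direct sums and equals $1$ on a coloop. If $e$ is neither a loop nor a coloop, then $\mu(N)=\mu(N\backslash e)+\mu(N/e)$.
\item[(M3)] If $N$ is connected and $N/e$ is not, then $N$ is the parallel connection at $e$ of two connected restrictions $N'$ and $N''$, each with at least two elements, and $\mu(N)=\mu(N')\mu(N'')$.
\end{enumerate}

By (M2), passing to a restriction of a loopless matroid does not increase $\mu$, and $\mu(N)\ge1+r^*(N)$ when $N$ is simple.

A circuit that meets a series class contains it. Hence a series class is either independent, or is both a circuit and a connected component. Let $S$ be an independent subset of a series class, let $s=|S|$, and let $e\in S$. Deleting one element of $S$ turns the others into coloops, so repeated use of (M2) gives
\begin{equation}\label{eq:series}
\mu(N)=(s-1)\mu(N\backslash S)+\mu(N/(S-e))=s\,\mu(N\backslash S)+\mu(N/S).
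\end{equation}
For a simple matroid of rank three on $n$ points, the definition of the M\"obius function gives
\begin{equation}\label{eq:rank3}
\mu(N)=\sum_{L}(|L|-1)-(n-1)=\binom{n-1}2-\sum_L\binom{|L|-1}2,
\end{equation}
where $L$ runs over the lines.

\begin{definition}
A \emph{core} is a simple matroid without coloops. The empty matroid is a core. We write $g(k)$ for the number of cores $N$ with $\mu(N)=k$ whose ground set is $[n]$ for some $n\ge0$.
\end{definition}

Thus $\gamma(k)$ counts the cores with $\mu=k$ up to isomorphism, and $\gamma(k)\le g(k)$. On any given finite set there are at most $g(k)$ cores with $\mu=k$.

\subsection{Partitions and Steiner systems}

Put $\kappa=\pi\sqrt{2/3}$. Hardy and Ramanujan \cite{HR} proved that $p(n)\sim\ee^{\kappa\sqrt n}/(4\sqrt3\,n)$. It follows that, for an absolute constant $C_0$,
\begin{equation}\label{eq:dom}
p(d-j)\le C_0\,p(d)\,\ee^{-j/(2\sqrt d)}\qquad(d\ge1,\ j\ge0),
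\end{equation}
where $p$ vanishes on negative integers. Indeed, for $j\le d$ we have $\sqrt d-\sqrt{d-j}\ge j/(2\sqrt d)$ and $(d+1)/(d-j+1)=O(\ee^{j/(2\sqrt d)})$, and $\kappa>2$.

A Steiner system $S(t,q,v)$ is a family of $q$-subsets of $[v]$, called blocks, that covers each $t$-subset exactly once. We need the following part of \cite[Theorem 6.1]{Ke}. It is used only for lower bounds.

\begin{theorem}[Keevash]\label{thm:keevash}
Fix $q>t\ge2$, and let $v\to\infty$ through integers such that $\binom{q-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$. The logarithm of the number of systems $S(t,q,v)$ is at least
\[
(1-o(1))\,(q-t)\,\frac{\binom vt}{\binom qt}\log v .
\]
\end{theorem}

The divisibility conditions hold whenever $v\equiv q\pmod{q!}$.

\section{Geometric lattices}

\subsection{The size of a core}

Lower bounds on $\mu$ in terms of the number of points go back to Dowling and Wilson \cite{DW}, and to Brylawski \cite{Br77} for connected matroids. We claim no novelty for the next lemma. We prove it because we need the cases of equality.

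\begin{lemma}\label{lem:size}
If $N$ is simple and connected with $n\ge3$ elements, then $\mu(N)\ge n-1$. If equality holds and $n\ne5$, then $N$ is $U_{2,n}$ or $U_{n-1,n}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Rank two is clear, so let $r(N)\ge3$. If some $N/e$ is disconnected, then (M3) gives
\[
\mu(N)\ge(n'-1)(n''-1)\ge n-1,
\]
where $n',n''\ge3$ and $n'+n''=n+1$. Equality forces $n=5$. Assume from now on that every $N/e$ is connected. By induction, $\mu(N/e)\ge2$ for every $e$.

If $N$ has no triangle, then $N/e$ is simple, so $\mu(N)\ge\mu(N\backslash e)+n-2\ge n-1$. In case of equality $N\backslash e$ has corank zero, so $N$ is a circuit.

Suppose that $\{e,x,y\}$ is a triangle. Since $e$ and $y$ are parallel in $N/x$, the matroid $N/x\backslash e$ is connected. Hence $N\backslash e$ is connected unless $x$ is a coloop of it. The same holds for $y$. If both were coloops of $N\backslash e$, the triangle would lie in a series class and would be a component of $N$, which is impossible. So $N\backslash e$ is connected, and $\mu(N)\ge(n-2)+2$.
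\end{proof}

\begin{corollary}\label{cor:size}
A core with $\mu=k$ has at most $k+2$ elements. For $k\ge2$, the largest such cores have $n_k$ elements, and the sum of $1/|\Aut N|$ over their isomorphism classes is $c_k$.
\end{corollary}

\begin{proof}
Let the components of a nonempty core have M\"obius numbers $k_1,\dots,k_t\ge2$. Then $k=\prod k_i$, and the core has at most $\sum(k_i+1)$ elements. For $t\ge2$, the difference $\prod k_i+1-\sum(k_i+1)$ is strictly increasing in each $k_i$. Up to order, it equals $-1$ at $(2,2)$, vanishes at $(2,3)$ and $(2,2,2)$, and is otherwise positive.

So for $k=4$ the only largest core is $U_{2,3}\oplus U_{2,3}$. For other $k\ge 2$ the largest cores are $U_{2,k+1}$ and $U_{k,k+1}$, which coincide when $k=2$. To these we must add $U_{2,3}\oplus U_{2,4}$ and $U_{2,3}\oplus U_{3,4}$ when $k=6$, and $U_{2,3}^{\oplus3}$ when $k=8$. The four disconnected matroids named here have $72$, $144$, $144$ and $1296$ automorphisms.
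\end{proof}

\begin{remark}
A question in \cite[Section 6]{CS} asks for the largest rank of a core with $\mu=k$. For $k\ge2$ the proof above shows that it is $k$, attained by $U_{k,k+1}$.
\end{remark}

We also need a bound relative to a flat.

\begin{lemma}\label{lem:growth}
Let $F$ be a flat of a simple matroid $Q$. Suppose that $t$ elements lie outside $F$ and that none of them is a coloop. Then $\mu(Q)\ge(1+t/3)\,\mu(Q|F)$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Take a series class not contained in $F$, let $S$ be its part outside $F$, and put $s=|S|$. The matroid $Q\backslash S$ has no coloop outside $F$. It is therefore enough to prove
\[
\mu(Q)-\mu(Q\backslash S)\ge\tfrac s3\,\mu(Q|F).
\]
Recall that $\mu(Q\backslash S)\ge\mu(Q|F)$. If $S$ is dependent, then it is a circuit and a component, so $s\ge3$ and $\mu(Q)=(s-1)\mu(Q\backslash S)$. If $S$ is independent and $s\ge2$, then $\mu(Q)\ge s\,\mu(Q\backslash S)$ by \eqref{eq:series}. If $s=1$, the difference is $\mu(Q/S)$, and $Q/S$ is loopless and has $Q|F$ as a restriction. The inequality holds in each case.
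\end{proof}

\subsection{Rank three}

\begin{proposition}\label{prop:rank3}
The cores of rank at most three contribute at most $k^{k/2}\ee^{O(k)}$ to $g(k)$.
\end{proposition}

\begin{proof}
There is at most one such core of rank less than three. Let $N$ be a core of rank three on $[n]$ with $\mu(N)=k$, so that $n\le k+2$. By \eqref{eq:rank3},
\[
\sum_L|L|\le2(k+n-1)\le4k+2.
\]
Hence some point $x$ lies on $\delta$ lines with $n\delta\le4k+2$. As $\delta^n\le\ee^{n\delta}$, there are $\ee^{O(k)}$ choices for $n$, $x$ and the lines through $x$.

Let $a_q$ be the number of $q$-point lines that miss $x$. The lines through $x$ contribute $n-1$ to the first sum in \eqref{eq:rank3}, so
\[
\sum_{q\ge2}(q-1)a_q=k.
\]
Thus there are at most $2^k$ choices for the sequence $(a_q)$, and at most $\sqrt{2k}$ of its terms are nonzero.

We choose the lines missing $x$ in decreasing order of size. When we reach size $q$, the pairs not yet covered by a line form a graph with
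\[
m=\sum_{i\le q}a_i\binom i2\le\frac{qk}2
\]
edges, and the $q$-point lines are cliques of this graph. We bound the number of cliques by the usual spectral argument. If $\theta_i$ are the adjacency eigenvalues, then the number of ordered $q$-cliques is at most the number of closed walks of length $q$, which is
\[
\sum\theta_i^q\le\Bigl(\sum\theta_i^2\Bigr)^{q/2}=(2m)^{q/2}.
\]
So there are at most $(qk)^{q/2}/q!\le\ee^qk^{q/2}$ cliques of size $q$. The number of choices for all the lines missing $x$ is therefore at most
\[
\prod_{q}\frac{(\ee^qk^{q/2})^{a_q}}{a_q!}\le\ee^{2k}k^{k/2}\prod_{q:\,a_q>0}\frac{(\sqrt k)^{a_q}}{a_q!}\le\ee^{2k}k^{k/2}\bigl(\ee^{\sqrt k}\bigr)^{\sqrt{2k}}.\qedhere
\]
\end{proof}

\subsection{Higher rank}

A matroid $N$ is determined by $N\backslash e$ and $N/e$ when $e$ is not a loop. Our induction will supply only the simplification of $N/e$, so we must also record the lines through $e$. The next lemma shows that this is cheap for a suitable $e$.

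\begin{lemma}\label{lem:glue}
Let $N$ be simple and cosimple, with $n$ elements and rank at least four. Suppose that $N/x$ is connected for every $x$. Let $e$ be a point lying on the largest number of lines, and put
\[
k_1=\mu(N/e),\qquad k_2=\mu(N\backslash e),\qquad m=\min\{k_1,k_2\}.
\]
Then $n\le4m^2$, and the lines through $e$ can be recovered from $N\backslash e$ and a list of at most $3\sqrt m$ pairs of elements.
\end{lemma}

\begin{proof}
Both $N\backslash e$ and $\si(N/e)$ are cores, and the second is connected. Let $\delta$ be the number of lines through $e$. Then $\delta\le k_1+1$ by Lemma \ref{lem:size}. Every line misses some point, and that point lies on at most $\delta$ lines. So every line has at most $\delta$ points, and $n\le\delta^2\le4k_1^2$. Also $n\le k_2+3\le4k_2^2$ by Corollary \ref{cor:size}. This proves the first claim.

A long line through $e$ is specified, given $N\backslash e$, by two of its other points. Suppose first that the long lines through $e$ span a flat of rank at least four. Choose three of them, $L_1,L_2,L_3$, whose union has rank four. We claim that distinct points $x,y\ne e$ are collinear with $e$ if and only if
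\[
r\bigl((L_i-e)\cup\{x,y\}\bigr)\le3\qquad(i=1,2,3).
\]
The condition is clearly necessary. Suppose that it holds and that $\{e,x,y\}$ spans a plane. Each $L_i-e$ spans $e$, so this plane contains all three lines $L_i$, a contradiction. The condition can be tested in $N\backslash e$, so three pairs suffice.

Otherwise the long lines through $e$ lie in a plane $\Pi$, and we list all of them. The two cases are told apart by the rank of the union of the listed pairs. Let $a$ be the number of listed lines. We must show that $a\le3\sqrt m$, and we may assume $a\ge4$.

Let $t\ge1$ be the number of points outside $\Pi$, and let $\delta'\ge a$ be the number of lines through $e$ inside $\Pi$. Then $\delta=\delta'+t$ and $|\Pi|\ge1+\delta'+a$. A point outside $\Pi$ lies on at least $|\Pi|$ lines. By the choice of $e$ we get $\delta\ge|\Pi|$, and hence $t>a$.

We now apply Lemma \ref{lem:growth} twice. In $\si(N/e)$, the image of $\Pi$ is a line with M\"obius number $\delta'-1\ge a-1$. In $N\backslash e$, the flat $\Pi-e$ has rank three and at least $2a$ points, so its M\"obius number is at least $2a-2$. In both matroids exactly $t$ points lie outside the flat. Therefore $m\ge a(a-1)/3$, and $a\le\sqrt{3m}+1\le3\sqrt m$.
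\end{proof}

\begin{proposition}\label{prop:labelled}
There is an absolute constant $A$ such that $g(k)\le\ee^{Ak}k^{k/2}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
For a constant $A>0$ to be chosen, and real $x\ge1$, put
\[
\Phi(x)=\tfrac12x\log x+A\,(x-x^{3/4}).
\]
We prove by induction that $g(k)\le\ee^{\Phi(k)}$. This holds for $k=1$, as the only core with $\mu=1$ is empty. For $x\ge y\ge1$ we have
\begin{align}
\Phi(x)-\Phi(y)&\ge\tfrac12(x-y)\log x,\label{eq:slope}\\
\Phi(x+y)-\Phi(x)-\Phi(y)&\ge\tfrac A4\,y^{3/4}.\label{eq:gain}
\end{align}
The first holds because $x-x^{3/4}$ is increasing. The second holds because $x\log x$ is superadditive and $(x+y)^{3/4}-x^{3/4}\le\frac34y^{3/4}$. Note also that $k-k^{3/4}\ge k/7$ for $k\ge2$.

Let $k\ge2$ and assume the bound for all smaller values. Let $N$ be a core on $[n]$ with $\mu(N)=k$, so $n\le k+2$. We place $N$ in the first of the following classes that applies. No implied constant below depends on $A$.

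\begin{enumerate}
\item \emph{The rank is at most three.} By Proposition \ref{prop:rank3}, this class has at most $\frac14\ee^{\Phi(k)}$ members if $A$ is large.

\item \emph{Either $N$ or some $N/e$ is disconnected.} By (M2) and (M3), $N$ is a direct sum or a parallel connection of two cores whose M\"obius numbers $k',k''\ge2$ have product $k$. There are at most $(k+2)3^{k+2}$ choices for their ground sets and at most $k$ choices for $k'$. Since $k'+k''\le k/2+2\le k$, inequalities \eqref{eq:gain} and \eqref{eq:slope} give
\[
\Phi(k')+\Phi(k'')\le\Phi(k/2+2)\le\Phi(k)-(k/4-1)\log k.
\]
So this class has at most $k(k+2)3^{k+2}k^{1-k/4}\ee^{\Phi(k)}$ members.

\item \emph{There is a series class $S$ of size $s\ge2$.} Put $e=\min S$ and $N_1=N/(S-e)$. Then $N$ is determined by $S$ and $N_1$. The members with $n-s\le11$ therefore number $k^{O(1)}$.

Suppose that $n-s\ge12$. As $N$ is connected, $S$ is independent. The matroid $N\backslash S$ is a core, so $\mu(N\backslash S)\ge10$ by Corollary \ref{cor:size}. The matroid $N_1$ has no loops or coloops. A parallel pair in it would have the form $\{e,x\}$ with $S\cup\{x\}$ a circuit of $N$. Then $S$ would be a component of $N/x$, and $N$ would belong to the previous class. So $N_1$ is a core, and $\mu(N_1)\le k-10(s-1)$ by \eqref{eq:series}.

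Choosing $n$, $S$, $\mu(N_1)$ and $N_1$ in turn, and using \eqref{eq:slope}, we see that this class has at most
\[
k^{O(1)}+\sum_{s\ge2}(k+2)^{s+1}\cdot k\cdot k^{-5(s-1)}\,\ee^{\Phi(k)}=O(1/k)\,\ee^{\Phi(k)}
\]
members.

\item \emph{All other cores.} Lemma \ref{lem:glue} applies, and $k_1+k_2=k$ with $k_1,k_2\ge1$. Fix $k_1$ and $k_2$. The number of choices for $n$, $e$ and the list of pairs is at most
\[
(4m^2)^2(16m^4+1)^{3\sqrt m}\le\exp(C_1m^{3/4})
\]
for an absolute constant $C_1$. There are at most $g(k_2)$ choices for $N\backslash e$. These data determine the parallel classes of $N/e$. There are then at most $g(k_1)$ choices for $\si(N/e)$ on the set of least elements of those classes, and $N$ is determined. By \eqref{eq:gain}, this class has at most
\[
2\sum_{m\ge1}\exp\bigl((C_1-A/4)\,m^{3/4}\bigr)\,\ee^{\Phi(k)}
\]
members. This is at most $\frac14\ee^{\Phi(k)}$ if $A$ is large.
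\end{enumerate}

Choose $k_0$, independently of $A$, so that the bounds for classes (2) and (3) are at most $\frac14\ee^{\Phi(k)}$ when $k>k_0$. Then choose $A$ large enough for classes (1) and (4), and large enough that $g(k)\le\ee^{\Phi(k)}$ for $2\le k\le k_0$. The last requirement can be met because each $g(k)$ is finite. This closes the induction.
\end{proof}

\subsection{A matching construction}

\begin{proposition}\label{prop:lower}
Fix $q\ge4$. As $k\to\infty$, there is an integer $v\sim\sqrt{qk}$ for which the number of isomorphism classes of rank three cores on $v$ points with $\mu=k$ is at least
\[
\exp\Bigl(\Bigl(\frac{q-2}{q-1}-o(1)\Bigr)\frac{k\log k}2\Bigr).
\]
\end{proposition}

\begin{proof}
Put $c=\binom{q-1}2$. By \eqref{eq:rank3}, a system $S(2,q,v)$, viewed as a matroid of rank three, has $\mu=(v-1)(v-q)/q$. Take the largest $v\equiv q\pmod{q!}$ for which this is at most $k-c^2$. Then $v\sim\sqrt{qk}$, and the deficit $D=k-(v-1)(v-q)/q$ satisfies $c^2\le D=O(v)$. Write $D=xc+y(c-1)$ with integers $x,y\ge0$.

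In any system $S(2,q,v)$, delete $x$ blocks and shrink $y$ other blocks to three points. Make every uncovered pair a two-point line. By \eqref{eq:rank3}, the resulting simple matroid has $\mu=k$. It has no coloop, as its lines have at most $q<v-1$ points.

Each such matroid comes from at most $v^{q(x+y)}=v^{O(v)}$ systems, and each isomorphism class has at most $v!$ members. By Theorem \ref{thm:keevash}, the logarithm of the number of classes is at least
\[
(1-o(1))\frac{q-2}{q(q-1)}\,v^2\log v-O(v\log v).
\]
Substituting $v\sim\sqrt{qk}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
The upper bound is Proposition \ref{prop:labelled}. For the lower bound, apply Proposition \ref{prop:lower} with $q$ arbitrarily large.
\end{proof}

\section{Independence complexes of large rank}

The top $h$-number of a matroid depends only on the simplification of its dual. This fact is used in \cite{CS}, and earlier by Constantinescu and Varbaro \cite{CV}. We turn it into a parametrization of $\Psi_{d,k}$. A \emph{weighted core} is a pair $(N,w)$, where $N$ is a core and $w$ is a function from its ground set to $\mathbb Z_{\ge0}$. We write $|w|$ for the sum of the values of $w$.

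\begin{lemma}\label{lem:param}
The set $\Psi_{d,k}$ is in bijection with the pairs consisting of an isomorphism class of weighted cores $(N,w)$ with $\mu(N)=k$, and a partition $\nu$ of $d-r^*(N)-|w|$.
\end{lemma}

\begin{proof}
By (M1), $M$ lies in $\Psi_{d,k}$ if and only if $M^*$ has corank $d$, has no loops or coloops, and satisfies $\mu(M^*)=k$. Deleting the coloops of $\si(M^*)$ leaves a core $N$ with $\mu(N)=k$. Let $1+w(x)$ be the size of the parallel class of $x\in N$. The coloops of $\si(M^*)$ come from components $U_{1,\nu_i+1}$ of $M^*$ with $\nu_i\ge1$.

The corank of $M^*$ is $r^*(N)+|w|+\sum\nu_i$. These data are isomorphism invariants, they determine $M^*$ up to isomorphism, and every choice of them occurs.
\end{proof}

Adding a part equal to $1$ to $\nu$, and using the core $U_{k,k+1}$ (or the empty core if $k=1$), we obtain
\begin{equation}\label{eq:mono}
|\Psi_{d+1,k}|\ge|\Psi_{d,k}|\ge p(d-1).
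\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K=k+2$. Label a weighted core so that $w$ is nonincreasing. By Corollary \ref{cor:size}, $w$ is then a partition $\lambda$ with at most $K$ parts. Lemma \ref{lem:param} and \eqref{eq:dom} give
\[
|\Psi_{d,k}|\le g(k)\sum_\lambda p(d-|\lambda|)\le C_0\,g(k)\,p(d)\prod_{i=1}^K\frac1{1-\ee^{-i/(2\sqrt d)}}.
\]
Since $(1-\ee^{-x})^{-1}\le1+1/x$ for $x>0$, the product is at most
\[
\frac{(K+2\sqrt d)^K}{K!}\le(2\ee)^K\Bigl(1+\frac{\sqrt d}k\Bigr)^K.
\]
The first assertion now follows from Proposition \ref{prop:labelled}.

For every $\varepsilon>0$ we have $\log(1+x)\le\varepsilon x+O_\varepsilon(1)$. Hence $K\log(1+\sqrt d/k)\le3\varepsilon\sqrt d+O_\varepsilon(k)$, and so
\begin{equation}\label{eq:upper}
\log|\Psi_{d,k}|\le(1+o(1))\bigl(\kappa\sqrt d+\tfrac12k\log k\bigr)\qquad(d+k\to\infty).
\end{equation}

For the lower bound, let $d\to\infty$ with $k=o(d^2)$. By passing to subsequences, we may assume that $k$ is bounded or that $k\to\infty$. In the first case \eqref{eq:mono} suffices. In the second, fix $q$ and take the cores of Proposition \ref{prop:lower} with $w=0$. Their corank is $v-3=o(d)$, so Lemma \ref{lem:param} gives
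\[
\log|\Psi_{d,k}|\ge\log p(d-v+3)+\Bigl(\frac{q-2}{q-1}-o(1)\Bigr)\frac{k\log k}2 .
\]
The first term is $(1+o(1))\kappa\sqrt d$, and $q$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedk}]
Let $\rho_j$ be the number of isomorphism classes of weighted cores with $\mu(N)=k$ and $r^*(N)+|w|=j$. By Lemma \ref{lem:param}, $|\Psi_{d,k}|=\sum_j\rho_j\,p(d-j)$. By Burnside's lemma,
\[
\sum_j\rho_jx^j=\sum_N\frac{x^{r^*(N)}}{|\Aut N|}\sum_{\sigma\in\Aut N}\ \prod_{Z\text{ cycle of }\sigma}\frac1{1-x^{|Z|}},
\]
where $N$ runs over the finitely many classes of cores with $\mu=k$. This is a rational function.

Write $n=n_k$. A term with $a$ cycles has coefficients $O(j^{a-1})$. By Corollary \ref{cor:size} we always have $a\le n$, with equality only for the identity automorphism of a largest core. Hence $\rho_j\sim c_kj^{n-1}/(n-1)!$.

If $j=\lfloor y\sqrt d\rfloor$ with $y$ fixed, the Hardy--Ramanujan formula gives $p(d-j)/p(d)\to\ee^{-\pi y/\sqrt6}$. By \eqref{eq:dom}, dominated convergence applies, and
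\[
\frac{|\Psi_{d,k}|}{d^{n/2}\,p(d)}\longrightarrow c_k\int_0^\infty\frac{y^{n-1}}{(n-1)!}\,\ee^{-\pi y/\sqrt6}\,dy=c_k\Bigl(\frac{\sqrt6}\pi\Bigr)^n.\qedhere
\]
\end{proof}

\section{Independence complexes of fixed rank}

In this section implied constants may depend on $d$, and $b(M)$ is the number of bases of $M$. The next proposition is our variant of the encoding in \cite{PP}.

\begin{proposition}\label{prop:encode}
Fix $d\ge3$. A simple matroid $M$ of rank $d$ on $[n]$, with $b$ bases, is determined by $n$ and a set $\VV$ of circuits of size at most $d$ such that
\[
|\VV|=O(b/n)\qquad\text{and}\qquad|\VV|\le b/n+O(n^{d-3/2}).
\]
\end{proposition}

\begin{proof}
For each element $e$, consider the flats $G$ of rank less than $d$ that contain $e$ and are spanned by $G\cap[e-1]$. Call $(e,G)$ an \emph{anchor} if $G$ is minimal among these flats. For each anchor choose a basis $I$ of $G\cap[e-1]$. By minimality, $I\cup\{e\}$ is a circuit. Let $\VV$ be the set of these circuits.

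For $X\subseteq[e-1]$, we have $e\in\cl X$ if and only if $r(X)=d$ or some $C\in\VV$ has $\max C=e$ and $C-e\subseteq\cl X$. So $\VV$ determines $M|[e]$ from $M|[e-1]$, and hence determines $M$.

Let $s(G)$ be the number of anchors with flat $G$. If $s(G)>0$, then $j=r(G)\ge2$ because $M$ is simple. We claim that
\begin{equation}\label{eq:anchors}
s(G)\le\frac{b(M|G)}{j+1}\qquad\text{and}\qquad s(G)\le\frac{d^2\,b(M|G)}{|G|}.
\end{equation}
Let $C_1,C_2,\dots$ be the circuits chosen for $G$, with largest elements $e_1<e_2<\cdots$. Each $C_i$ contains $j$ bases of $G$ with largest element $e_i$. For $i=1$ there is the further basis $C_1-e_1$. For $i>1$, pick $y\in C_1\setminus C_i$, and extend $\{y,e_i\}$ to a basis of $G$ inside $C_i\cup\{y\}$. This is a further basis with largest element $e_i$. The first inequality follows. For the second, every pair of points of $G$ lies in a basis of $G$, so $b(M|G)\ge\binom{|G|}2/\binom j2$, while $s(G)\le|G|-1$.

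Counting independent $j$-sets, and independent $(j+1)$-sets with a marked element, gives
\begin{equation}\label{eq:double}
\sum_{r(G)=j}b(M|G)\le\binom nj,\qquad\sum_{r(G)=j}b(M|G)\,(n-|G|)\le(j+1)\binom d{j+1}b .
\end{equation}
Since $|G|(n-|G|)\ge n-1$, the second inequalities of \eqref{eq:anchors} and \eqref{eq:double} show that $|\VV|=O(b/n)$.

For the sharper bound we split the flats into three groups. Those of rank at most $d-2$ contribute $O(n^{d-2})$ anchors. Hyperplanes with more than $\sqrt n$ points contribute at most $d^2\binom n{d-1}/\sqrt n$. The remaining hyperplanes contribute at most
\[
\frac1d\cdot\frac{d\,b}{n-\sqrt n}=\frac bn+O(n^{d-3/2}),
\]
by the first inequality of \eqref{eq:anchors} and the second of \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedd} for $d\ge3$]
We begin with the upper bound. Let $M\in\Psi_{d,k}$. Label the points of $\si M$ by $[n]$ so that the sizes of the parallel classes are nonincreasing. These sizes form a partition of an integer less than $2d+k$. So there are $\ee^{O(\sqrt k)}$ choices for $n$ and the sizes, which is negligible as $d\ge3$. It remains to count the sets $\VV$ attached to $\si M$. Put $b=b(\si M)\le2^dk$.

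If $n>k^{1/d}\log k$, then $|\VV|=O(k^{1-1/d}/\log k)$. There are $k^{O(1)}$ choices for each circuit, and hence $\exp(O(k^{1-1/d}))$ choices for $\VV$. This is also negligible.

Suppose that $n\le k^{1/d}\log k$. By the dual of (M2), deleting an element parallel to another does not increase $h_d$. Hence
\[
b\le h_d(\si M)+O(n^{d-1})\le(1+o(1))k .
\]
Also $b\le n^d/d!$, so $b/n\le b^{1-1/d}/(d!)^{1/d}$. By Proposition \ref{prop:encode}, $|\VV|\le Y$ for a number
\[
Y=(1+o(1))\,\frac{k^{1-1/d}}{(d!)^{1/d}}
\]
that depends only on $d$ and $k$. The circuits are drawn from a collection of at most $U=2k(\log k)^d$ sets. The number of choices is thus at most $(\ee U/Y)^Y=\exp\bigl((1+o(1))\,Yd^{-1}\log k\bigr)$, as required.

For the lower bound we must reach the value $k$ exactly. Let $n>d$ be the least integer such that $D=\binom{n-1}d-k\ge n^{d-1}$. Then $n\sim(d!\,k)^{1/d}$ and $D\le2n^{d-1}$. Let $v$ be the largest integer with $v\equiv d\pmod{d!}$ and $v\le n-n^{1-1/(2d)}$. A system $S(d-1,d,v)$ has $B=\binom v{d-1}/d\sim n^{d-1}/d!$ blocks, and $B<D$.

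Let $m$ be least with $\binom md\ge D-B$, and put $u=\binom md-(D-B)$. Then
\[
m=O(n^{1-1/d}),\qquad 0\le u\le\binom{m-1}{d-1}=o(n^{d-1}).
\]
In particular, there is an $m$-subset $X$ of $[n]$ disjoint from $[v]$. Delete $u$ blocks from a system $S(d-1,d,v)$. The remaining blocks, together with $X$, are the dependent hyperplanes of a paving matroid of rank $d$ on $[n]$. By \eqref{eq:paving}, it has
\[
h_d=\binom{n-1}d-\binom md-(B-u)=k .
\]
Each isomorphism class arises from at most $n!\,n^{du}=\exp(o(n^{d-1}\log n))$ systems. Theorem \ref{thm:keevash} therefore gives
\[
\log|\Psi_{d,k}|\ge(1-o(1))\frac{n^{d-1}\log n}{d!}=(1-o(1))\frac{k^{1-1/d}\log k}{d\,(d!)^{1/d}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedd} for $d=2$]
A loopless matroid of rank two is given by the partition $\lambda$ of $n$ formed by the sizes of its parallel classes. It has
\[
h_2=\tfrac12\sum_i\lambda_i(n-\lambda_i)-n+1=\binom{n-1}2-\sum_i\binom{\lambda_i}2 .
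\]
Let $h_2=k$, and put $m=n-\lambda_1$, where $\lambda_1$ is the largest part. Then $k\ge n(m-2)/2$, so $m\le\sqrt{2k}+2$. Also $\lambda_1\le k+3$. Hence $|\Psi_{2,k}|\le k^{O(1)}p(\lfloor\sqrt{2k}\rfloor+2)$, which is the upper bound.

For the lower bound take $n=\lceil\sqrt{2k}+k^{0.4}\rceil$ and $m=\lfloor n-n^{0.95}\rfloor$. Then $D=\binom{n-1}2-k\sim\sqrt2\,k^{0.9}$. By \eqref{eq:dom}, all but $o(p(m))$ partitions $\nu$ of $m$ have no part larger than $n^{0.6}$. For these, $\sum\binom{\nu_i}2\le n^{1.6}<D$.

By Gauss's theorem on sums of three triangular numbers,
\[
D-\sum_i\binom{\nu_i}2=\binom{a_1}2+\binom{a_2}2+\binom{a_3}2
\]
for some positive integers $a_i=O(k^{0.45})=o(n-m)$. Append $a_1,a_2,a_3$ to $\nu$, followed by enough ones to obtain a partition of $n$. The result has $h_2=k$, and it arises from at most $n^3$ partitions $\nu$. Thus $|\Psi_{2,k}|\ge(1-o(1))p(m)/n^3$, and $m\sim\sqrt{2k}$.
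\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By passing to subsequences, we may assume that $d$ is constant or that $d\to\infty$. The first case follows from Theorem \ref{thm:fixedd}. In the second, the upper bound follows from \eqref{eq:upper}. By \eqref{eq:mono}, $|\Psi_{d,k}|$ is at least $p(d-1)$, and is eventually at least $|\Psi_{d_0,k}|$ for any fixed $d_0$. Applying Theorem \ref{thm:fixedd} with $d_0$ arbitrarily large gives the lower bound.
\end{proof}

\section{Further Questions}

In the intermediate range we only have the precision of Corollary \ref{cor:all}. There the weighted cores built from Proposition \ref{prop:lower} have too large a corank to be used.

\begin{question}
What are the asymptotics of $\log|\Psi_{d,k}|$ when $d\sim k^\alpha$ with $0<\alpha\le1/2$?
\end{question}

The lower bound in Theorem \ref{thm:lattices} uses only rank three, with lines whose size grows slowly with $k$.

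\begin{question}
Do almost all cores with $\mu=k$ have rank three? What is the order of $\frac12k\log k-\log\gamma(k)$?
\end{question}

Finally, it is asked in \cite[Section 6]{CS} whether rank-free finiteness extends to broken circuit complexes of simple, cosimple, connected matroids, with the beta invariant in place of $k$. It does not. For $m\ge8$, take the graph on $[m]$ whose edges are $\{1,4\}$, $\{m-3,m\}$ and all pairs $\{i,j\}$ with $1\le|i-j|\le2$. It is $2$-connected and $3$-edge-connected, so its matroid is simple, cosimple and connected. Its chromatic polynomial is $x(x-1)(x-2)^{m-4}(x-3)^2$, so its beta invariant is $4$ for every $m$. The question for a fixed rank remains.

\begin{question}
For fixed $d$, how fast does the number of simple connected matroids of rank $d$ with beta invariant $k$ grow?
\end{question}

\end{document}
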